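# On the exponents excluded from Varchenko's conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note concerns products of powers of linear functions whose exponents are not generic. Let $f_1,\dots,f_N$ be linear functions on $\mathbb C^m$ defining an essential arrangement of hyperplanes with complement $Y$, and let $\phi_\lambda=\prod f_I^{\lambda_I}$. Varchenko [15] was led to the following statement by the asymptotics of hypergeometric integrals $\int\phi_\lambda^{\,s}\,\psi\,dt$ for large $s$.

**Varchenko's conjecture.** *For generic $\lambda$ the critical points of $\phi_\lambda$ in $Y$ are isolated and non-degenerate, and there are $|\chi(Y)|$ of them.*

He proved it for real arrangements, and Orlik and Terao [10] proved it in general. Silvotti [12] extended the count from hyperplanes to hypersurfaces in a projective manifold, and Huh [4] treated smooth very affine varieties.

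Much less is known about the remaining exponents. Positive-dimensional critical sets were found in the Bethe ansatz by Scherbak and Varchenko [11] and by Mukhin and Varchenko [9], who related them to flag varieties. Cohen, Denham, Falk and Varchenko [2], [3] connected the codimension of the critical set with resonance. For a class of exponents they described its components as intersections of level sets, and their examples include plane conics and cubics. The locus of exponents giving a degenerate critical point is studied in [5]. This leaves three questions. Which varieties are critical sets? Which singularities can $\phi_\lambda$ have along them? Which constants appear in the asymptotics of the integrals?

We shall show that the linearity of the $f_I$ imposes no restriction on the critical set, locally in the Zariski topology. It is enough to use the discriminantal arrangements from which the conjecture arose.

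Let $k$ be a subfield of $\mathbb C$. A *variety* is reduced and quasi-projective over $k$, but may be reducible. Points are complex points, and Zariski open sets are defined over $k$. A function is of *discriminantal type* if, up to a constant factor, it has the form
$$
\phi=\prod_{1\le i<j\le m}(t_i-t_j)^{\lambda_{ij}}\ \prod_{i,a}\,(t_i-z_a)^{\mu_{ia}},
$$
with distinct $z_a\in k$ and rational exponents. Let $Y(\phi)$ be the complement of the hyperplanes whose exponent is non-zero. The *critical scheme* $C(\phi)$ is the zero scheme of $d\log\phi$ in $Y(\phi)$, and the *critical set* is the underlying variety.

**Theorem 1.1.** *Let $Z$ be a variety and $S\subset Z$ a finite set. There is a function $\phi$ of discriminantal type, with integer exponents, whose entire critical set is isomorphic over $k$ to a Zariski open subset of $Z$ containing $S$. One can also require the following.*

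1. *At the critical points corresponding to $S$, all the $t_i$ and $z_a$ are distinct.*
2. *If $Z$ is smooth, then $C(\phi)$ is smooth, that is, non-degenerate in the sense of Bott.*
3. *If $k=\mathbb Q$, then the only $z_a$ are $0$ and $1$.*

The second theorem prescribes the function along its critical set.

**Theorem 1.2.** *Let $f$ be a regular function on a smooth irreducible variety $X$. Let $I$ be the radical ideal of $Z=\{f=0,\ df=0\}$, let $S\subset Z$ be finite, and assume that $f\in I^2$ near $S$. Then there is a function $\phi$ of discriminantal type such that $C(\phi)$ is isomorphic to a Zariski neighborhood of $S$ in the critical scheme of $f$. Near any pair of corresponding points, in suitable holomorphic coordinates,*
$$
\log\phi=\mathrm{const}+f+w_1^2+\dots+w_r^2 .
$$

The third theorem concerns the integrals. When all data are rational, a non-degenerate isolated critical point contributes to the asymptotics with a leading coefficient that is an algebraic number times a power of $\sqrt\pi$. At special exponents the algebraic number can be replaced by any period.

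**Theorem 1.3.** *Let $D\subset(0,1)^n$ be a semi-algebraic set defined over $\mathbb Q$. There are functions $\phi,\psi$ of discriminantal type in $m=n+l$ variables, with integer exponents and with $0,1$ as the only $z_a$, and a union $\Delta$ of chambers of the real arrangement $t_i=t_j,\ t_i=0,\ t_i=1$, such that*
$$
\lim_{s\to+\infty}\Bigl(\frac s\pi\Bigr)^{l/2}\int_\Delta|\phi|^s\,|\psi|\,dt=c\cdot\operatorname{vol}(D),\qquad c>0,\quad c^2\in\mathbb Q .
$$
*The constant factors in $\phi$ and $\psi$ are rational.*

By a theorem of Viu-Sos [16], every positive real period in the sense of Kontsevich and Zagier [6] is the volume of a compact semi-algebraic set defined over the real algebraic numbers. Such a set is also semi-algebraic over $\mathbb Q$, and a rational change of scale and origin moves it into the unit cube. So every positive period occurs in Theorem 1.3, up to the square root of a rational number.

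*Remark 1.4.* If the $z_a$ are $0$ and $1$, the equations $d\log\phi=0$ on the space $M_{0,m+3}$ of distinct points of $\mathbb P^1$ are the scattering equations of Cachazo, He and Yuan [1]. By (1) and (3), every variety over $\mathbb Q$ is covered by open subsets, each of which is the full solution set of the scattering equations for some integer kinematics. Taking $Z$ finite, one obtains the spectrum of any number field. The passage to open subsets cannot be avoided in general, since a critical set is a closed subvariety of a torus.

*Remark 1.5.* The hypothesis $f\in I^2$ holds if $f=g^e$ with $e\ge2$, for any $g$. It also holds whenever the reduced variety $Z$ is a local complete intersection. In that case $I/I^2$ is locally free on $Z$, so the generically injective map $I/I^2\to\Omega^1_X|_Z$ is injective, and it sends $f$ to zero. We do not know whether the hypothesis can be dropped. Nor do we attempt to make $m$ small.

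The proofs use two known ideas. The first is that a function $\tau^p(1-\tau)^q$ of a cross-ratio $\tau$ is critical along a level set of $\tau$; this is the braid arrangement example of [3]. The second is von Staudt's construction of the arithmetic operations, which underlies the universality theorems of Mnëv [8] and Vakil [14] (see also [7]). In those theorems the variety is encoded in the moduli of a configuration. In case (3) above the arrangement is rigid, and the variety is encoded in the exponents alone.

**Example 1.6.** Write $[p;a,b,c]=\dfrac{(p-a)(b-c)}{(p-c)(b-a)}$, omitting any factor that contains $\infty$. In six variables $x,x',u,y,y',v$ consider
$$
\tau_1=[x';0,\infty,x],\quad \tau_2=[u;x,x',1],\quad \tau_3=[y';0,\infty,y],\quad \tau_4=[v;y,y',1],\quad \tau_5=[v;a,b,u],
$$
where $ab(a^2-b^2)\ne0$. The function $\prod_j(\tau_j(1-\tau_j))^{\kappa_j}$ is of discriminantal type, and it is critical wherever all $\tau_j$ equal $\frac12$. These equations say that $x'=-x$, $u=x^2$, $y'=-y$, $v=y^2$ and
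$$
2(x^2y^2+ab)=(a+b)(x^2+y^2).
$$
This is a curve of genus one. Squaring $x$ a total of $r$ times gives a critical curve of genus $2^r-1$ in $2r+4$ variables.

## 2. Preliminary observations on cross-ratios

For $\theta\in\mathbb Q-\{0,1\}$ choose integers $p,q$ with $\theta=p/(p+q)$ and $(p+q)\,\theta(1-\theta)>0$. Take $p=q=1$ if $\theta=\frac12$. Put
$$
h_\theta(\tau)=\Bigl(\frac\tau\theta\Bigr)^p\Bigl(\frac{1-\tau}{1-\theta}\Bigr)^q,\qquad\text{so that}\qquad d\log h_\theta=\frac{(p+q)(\theta-\tau)}{\tau(1-\tau)}\,d\tau .
$$
Thus $\theta$ is the only critical point of $h_\theta$ in $\mathbb C-\{0,1\}$, and it is non-degenerate. For $\tau=[y;a,b,c]$ one finds
$$
h_\theta(\tau)=\mathrm{const}\cdot\frac{(y-a)^p(b-c)^p\,(y-b)^q(c-a)^q}{(y-c)^{p+q}(b-a)^{p+q}},\qquad
\frac{\partial\tau}{\partial y}=\frac{(b-c)(a-c)}{(b-a)(y-c)^2}.\tag{1}
$$
All six differences occur in $h_\theta(\tau)$ with non-zero exponent.

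Fix a non-empty finite set $S\subset\mathbb C^n$. Let $R$ be the ring of rational functions of $x_1,\dots,x_n$ over $k$ that are regular at every point of $S$. A *chain* is a finite sequence of elements of $R\cup\{\infty\}$, called its members, which begins with $\infty,0,1,x_1,\dots,x_n$. Each further member is either a constant in $k$ or is *derived*. A derived member is an element $p\in R$ given together with three earlier members $a,b,c$, whose values are distinct at each point of $S$, such that $[p;a,b,c]$ is a constant $\theta\in\mathbb Q-\{0,1\}$. Repetitions are allowed.

With $\theta=\frac12$ one derives
$$
2a-c\ \text{ from }\ a,\infty,c;\qquad \frac{a+b}2\ \text{ from }\ a,b,\infty;\qquad z+\frac{d^2}{c-z}\ \text{ from }\ z-d,\ z+d,\ c.\tag{2}
$$

If $k=\mathbb Q$, we may regard each constant $\theta\neq0,1$ as derived from $0,1,\infty$, because $[\theta;0,1,\infty]=\theta$. We call this the *rational convention*. Everything in this section holds with or without it.

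**Lemma 2.1.** *Given a chain and $g_1,\dots,g_r\in R$, there is an extension of the chain which has the $g_i$ as members, and in which every other new member takes, at each point of $S$, a value taken there by no other member.*

*Proof.* Call an extension *free* if, at each $s\in S$, the values of the new members differ from each other, from the values of the old members, and from the numbers $g_i(s)$.

Let $u,v$ be finite members. By (2) we may adjoin any of the following lists, in which $z,z',d\in k$ are parameters:

- (a) $z,\ \ 2z-u$;
- (b) $z,\ \ z',\ \ 2u-z,\ \ 2v-z',\ \ u+v-\frac12(z+z')$;
- (c) $z\pm d,\ \ z+d^2/(u-z),\ \ z\pm\beta d,\ \ z+\beta^2(u-z)$, for a fixed $\beta\in k-\{0,\pm1\}$;
- (d) $z,\ \ z+1,\ \ 2z-u,\ \ z+(u-z)^2$.

The last entry of (d) is derived from $u$, $2z-u$ and $z+1$. In each list the values of the entries at $s$ are non-constant, pairwise different rational functions of the parameters. Since $k$ is infinite, general parameters give a free extension.

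Every element of $k$ is a difference of two squares. Hence (a), (b) and (c) produce any $k$-linear combination of members up to an additive constant, by a free extension. Adding (d), we obtain squares, then products, and so every polynomial up to an additive constant.

Let $e$ be a polynomial that does not vanish at any point of $S$. Produce $e/2+c$ for some constant $c$. Put $b=2c-z$ and adjoin
$$
z,\quad e+b,\quad b\pm d,\quad b+d^2/e .
$$
This extension is free for general $z,d$, for the same reason as before. Taking multiples and products, we now obtain every element of $R$ up to an additive constant.

To remove the constant, produce $g_i/4+c$ and adjoin
$$
z,\qquad w_i=g_i/2+2c-z,\qquad z_i=4c-2z,
$$
again a free extension for general $z$. When this has been done for every non-constant $g_i$, derive $g_i=2w_i-z_i$. Any constant $g_i$ that is not yet a member is adjoined directly. ∎

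We now attach an arrangement to a chain. Let $p_1,\dots,p_l$ be its derived members, and introduce a new variable $y_j$ for each. For a member $p$, put $\hat p=y_j$ if $p$ is the $j$-th derived member, and $\hat p=p$ otherwise. If $p_j$ is derived from $a,b,c$ with cross-ratio $\theta_j$, put
$$
\tau_j=[y_j;\hat a,\hat b,\hat c],\qquad h_j=h_{\theta_j}(\tau_j).
$$
By (1), $h_j$ is of discriminantal type in the variables $(x,y)$. The *space of the chain* is the complement in $\mathbb C^{n+l}$ of the hyperplanes on which two of the four entries of some $\tau_j$ coincide.

**Lemma 2.2.** *The map $(x,y)\mapsto(x,\tau)$ is an open embedding of the space of the chain into $\mathbb C^n\times(\mathbb C-\{0,1\})^l$. Its image contains $S\times\{\theta\}$, and on the slice $\tau=\theta$ one has $y_j=p_j(x)$.*

*Proof.* Once $x,y_1,\dots,y_{j-1}$ are fixed, $\tau_j$ is a Möbius function of $y_j$. So the map is injective, and its Jacobian is triangular and invertible by (1). The remaining assertions follow from the definition of a derived member, by induction on $j$. ∎

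The next proposition lets us discard the unwanted part of a critical set.

**Proposition 2.3.** *Let $Y\subset\mathbb C^n$ be the complement of finitely many hyperplanes $x_i=x_j$ and $x_i=z_a$, and let $\phi$ be of discriminantal type with $Y\subset Y(\phi)$. Let $W\subset Y$ be a Zariski open set containing $S$. Then there is a chain, and there are positive integers $\kappa_j$, such that*
$$
\phi'=\phi\cdot\prod_j h_j^{\kappa_j}
$$
*has the following properties. The set $Y(\phi')$ is the space of the chain and lies over $Y$. Its slice $\tau=\theta$ is an open set $W'$ with $S\subset W'\subset W$, and*
$$
C(\phi')\cong C(\phi)\cap W'.
$$
*At each critical point $\log\phi'$ is $\log\phi$ plus a sum of squares of new coordinates.*

*If at each point of $S$ the $x_i$ differ from each other and from $0$, $1$ and the $z_a$, then the same holds for all the variables and constants of $\phi'$ at the points of $S\times\{\theta\}$.*

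*Proof.* Start with the chain made of $\infty,0,1$, the $x_i$ and the $z_a$. Choose a polynomial $e$ over $k$ that vanishes on $\mathbb C^n-W$ and at no point of $S$. For a general $c\in k$, use Lemma 2.1 to adjoin $c$ and $e+c$.

Now let $(u,v)$ run through the pair $(e+c,c)$ and the pairs for which $u=v$ is one of the given hyperplanes. For each pair adjoin a general constant $z$, and then the member derived from $u,v,z$ with $\theta=\frac12$. These extensions are free, which gives the last assertion.

By construction the space of the chain lies over $Y$, and $e\ne0$ on the slice $\tau=\theta$. Thus $W'\subset W$. By (1), the exponent in $\phi'$ of each hyperplane of the chain is a non-constant affine function of $\kappa$. Choose $\kappa$ so that none of these exponents vanishes. Then $Y(\phi')$ is the space of the chain. In the coordinates of Lemma 2.2,
$$
\log\phi'=\log\phi(x)+\sum_j\kappa_j\log h_{\theta_j}(\tau_j).
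$$
The variables are separated, and each $h_{\theta_j}$ has the single non-degenerate critical point $\theta_j$. The assertions about critical points follow. ∎

## 3. Critical sets (Proof of Theorem 1.1)

If $k=\mathbb Q$ we use the rational convention throughout, which gives (3). We may assume that $S$ is non-empty. Replace $Z$ by an affine neighborhood of $S$ and embed it as a closed subvariety of $\mathbb C^n$. After a general translation, the coordinates of each point of $S$ differ from each other and from $0$ and $1$. Let $g_1,\dots,g_r$ be non-zero generators of the ideal of $Z$.

Choose general $c_1,\dots,c_r\in k$. By Lemma 2.1 there is a chain containing
$$
u_i=g_i+c_i,\qquad a_i=c_i-1,\qquad b_i=c_i+1,
$$
all of whose members have distinct values at each point of $S$. To its cross-ratios $\tau_1,\dots,\tau_l$ add
$$
\tau_{l+i}=[\hat u_i;\hat a_i,\hat b_i,\infty],\qquad\theta_{l+i}=\tfrac12\qquad(i=1,\dots,r).
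$$
Put $L=l+r$, and let $Y$ be the complement of the hyperplanes belonging to $\tau_1,\dots,\tau_L$. On the slice of Lemma 2.2 one has $\tau_{l+i}=(g_i+1)/2$. Therefore the subscheme
$$
F=\{\tau_j=\theta_j,\ j=1,\dots,L\}\subset Y
$$
is isomorphic to an open subset of $Z$ containing $S$. We identify $S$ with its image in $F$.

For $\kappa\in\mathbb C^L$, let $C_\kappa\subset Y$ be the critical set of $\phi_\kappa=\prod_{j=1}^L h_{\theta_j}(\tau_j)^{\kappa_j}$. It contains $F$.

**Lemma 3.1.** *For $\kappa$ in a non-empty Zariski open subset of $\mathbb C^L$, the closure of $C_\kappa-F$ does not meet $S$.*

*Proof.* *Step 1.* Suppose that the $\kappa_j$ are linearly independent over $\mathbb Q$. Let $V$ be an irreducible component of $C_\kappa$, and $\bar V$ a normal projective model of $V$. The form $\sum\kappa_j\,d\log h_{\theta_j}(\tau_j)$ is zero on $\bar V$. Its residue along a prime divisor $E$ is $\sum\kappa_j\operatorname{ord}_E h_{\theta_j}(\tau_j)$, so all these orders vanish. Hence each $h_{\theta_j}(\tau_j)$ is constant on $V$, and so is each $\tau_j$. It follows that $V$ is either contained in $F$ or disjoint from it. Thus $C_\kappa-F$ is closed in $Y$.

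*Step 2.* Let $\Gamma=\{(t,\kappa): t\in C_\kappa-F\}$, and let $\bar\Gamma$ be its closure in $Y\times\mathbb C^L$. The set $\Gamma$ is open and dense in $\bar\Gamma$. By the theorem on the dimension of fibers, applied to each component, the fiber of $\Gamma$ is dense in the fiber of $\bar\Gamma$ for all $\kappa$ in some non-empty Zariski open set. That open set contains a point $\kappa$ as in Step 1. So the closed set
$$
\{\kappa:(s,\kappa)\in\bar\Gamma\text{ for some }s\in S\}
$$
is not all of $\mathbb C^L$, and its complement has the required property. ∎

Choose an integer point $\kappa$ in this open set, and let $W$ be the complement in $Y$ of the closure of $C_\kappa-F$. Then $W$ is defined over $k$, contains $S$, and satisfies $C_\kappa\cap W=F\cap W$. Proposition 2.3, applied to $\phi_\kappa$, $Y$ and $W$, gives a function with integer exponents whose critical set is an open subset of $F$ containing $S$. It also gives (1).

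Finally suppose that $Z$ is smooth. At $s\in S$ the differentials $d\tau_j$ span the conormal space of $F$, and the Hessian of $\log\phi_\kappa$ is
$$
\sum_j\kappa_j\,(\log h_{\theta_j})''(\theta_j)\,d\tau_j^{\,2}.
$$
Its determinant on the normal space is a non-zero polynomial in $\kappa$, as one sees by keeping only the terms of a basis. Choose $\kappa$ so that these determinants do not vanish either. Then the critical scheme of $\phi_\kappa$ has the same tangent space as $F$ at $s$, and hence coincides with $F$ near $s$. Shrinking $W$ before applying Proposition 2.3 gives (2). ∎

## 4. Singularities (Proof of Theorem 1.2)

The function $\phi_\kappa$ of Section 3 gives no control of the singularity along $F$. Here we approximate $f$ to arbitrarily high order along the whole of $Z$, and then remove the error by a change of coordinates.

We may assume that $S$ is non-empty, and we first reduce to the case where $X$ is open in affine space. Near $S$, the variety $X$ is cut out in an affine space by equations $G_1=\dots=G_c=0$ with independent differentials. Let $\tilde f$ extend $f$, and replace $f$ by $\tilde f+\sum\eta_iG_i$ with new variables $\eta_i$. In local coordinates $(x',G)$ this function reads
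$$
f(x')+\sum_i(\eta_i+b_i)\,G_i
$$
for some holomorphic functions $b_i$. So it has the same critical scheme as $f$, differs from $f$ by a sum of squares of new coordinates, and again satisfies the hypothesis.

Thus we may suppose that $f\in R$. We now write $I$ for the ideal of $Z$ in $R$, so that $f\in I^2$. Let $J\subset R$ be the Jacobian ideal of $f$, and $\hat R$ the $I$-adic completion of $R$. Since $f$ is locally constant on its critical set, $I$ is the radical of $J$.

In this section we do not use the rational convention, so that all $\theta_j$ equal $\frac12$. Put $\sigma_j=2\tau_j-1$; then $h_j=1-\sigma_j^2$. For a given chain, let $\mathfrak a=(I,\sigma)$, an ideal in the ring of rational functions of $(x,\sigma)$ over $k$ that are regular on $S\times\{0\}$.

A *block* is a chain together with a function $\Phi$ of its variables such that:

- $\Phi$ is a $\mathbb Q$-linear combination of terms $\log(1+w)$, where $w\in\mathfrak a$ and $1+w$ is of discriminantal type, with no factor vanishing at a point of $S\times\{0\}$;
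- the expansion of $\Phi$ in $\hat R[[\sigma]]$ lies in the ideal generated by $\mathfrak a^2$;
- the Hessian of $\Phi$ with respect to $\sigma$ is invertible at each point of $S\times\{0\}$.

By the formal implicit function theorem, the equations $\partial_\sigma\Phi=0$ then have a unique solution $\sigma(x)$ with entries in $I\hat R$. Put
$$
\Phi^{\rm red}=\Phi(x,\sigma(x))\in I^2\hat R .
$$
Blocks can be multiplied by non-zero rational numbers. They can also be added, by juxtaposing the chains and keeping their derived variables separate. Hence the elements $\Phi^{\rm red}$ form a $\mathbb Q$-vector space.

**Lemma 4.1.** *Let $e\ge2$ and $g\in I^e$. There is a block with $\Phi^{\rm red}\equiv g \pmod{I^{e+1}}$.*

*Proof.* *Step 1: $e\ge3$.* By polarization, $I^e$ is spanned over $\mathbb Q$ by the powers $a^e$ with $a\in I$. So let $g=a^e$ with $a\neq0$. Take a chain containing $a$, and put $\alpha=\hat a$. Then $\alpha\in\mathfrak a$, and $\alpha=a$ for $\sigma=0$. Solving a Vandermonde system, we find rational numbers $\nu_r$ with
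$$
P(T):=\sum_{r=1}^e\nu_r\log(1-T/r)=T^e+O(T^{e+1}).
$$
Put
$$
\Phi=\sum_j\log(1-\sigma_j^2)+P(\alpha).
$$
Since $P(\alpha)\in\mathfrak a^e$, the $\sigma$-Hessian on $S\times\{0\}$ is $-2$ times the identity, and $\Phi$ is a block. The entries of $\partial_\sigma\Phi(x,0)$ lie in $I^{e-1}$, hence so do those of $\sigma(x)$. Therefore
$$
\Phi^{\rm red}\equiv\Phi(x,0)=P(a)\pmod{I^{2e-2}},
$$
and $2e-2\ge e+1$.

*Step 2: $e=2$.* Here the error made in Step 1 would have the same order as $g$. We cancel it by using two copies of one chain with opposite exponents.

It suffices to treat $g=ab$ with non-zero $a,b\in I$. Take a chain containing $a+1$ and $b$, and juxtapose two copies of it, marked $+$ and $-$. Let $u^\pm$ and $v^\pm$ be the variables attached to $a+1$ and $b$. Put
$$
\Phi=\sum_j\log\frac{1-(\sigma_j^+)^2}{1-(\sigma_j^-)^2}+\frac14\sum_{\epsilon,\delta=\pm}\log\frac{u^\epsilon-v^\delta}{u^\epsilon(1-v^\delta)} .
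$$
The factors in the second sum all equal $1$ on $S\times\{0\}$, and
$$
\frac{u-v}{u(1-v)}=1+\frac{(u-1)\,v}{u(1-v)} .
$$
Because the two copies are identical, there are vectors $A,B$ with entries in $R$ such that
$$
u^\pm-1\equiv a+A\cdot\sigma^\pm,\qquad v^\pm\equiv b+B\cdot\sigma^\pm\pmod{\mathfrak a^2}.
$$
With $\xi=\frac12(\sigma^++\sigma^-)$ and $\zeta=\frac12(\sigma^+-\sigma^-)$ we obtain
$$
\Phi\equiv-4\,\xi\cdot\zeta+(a+A\cdot\xi)(b+B\cdot\xi)\pmod{\mathfrak a^3}.
$$
On $S\times\{0\}$ the Hessian in $(\xi,\zeta)$ has the block form $\begin{pmatrix}*&-4\\-4&0\end{pmatrix}$, which is invertible. So $\Phi$ is a block. At the solution of $\partial_\sigma\Phi=0$ the entries of $\zeta$ lie in $I\hat R$, and the equations $\partial_\zeta\Phi=0$ show that those of $\xi$ lie in $I^2\hat R$. Hence $\Phi^{\rm red}\equiv ab\pmod{I^3}$. ∎

Choose $N\geq 3$ with $I^{N-2}\subset J$. Apply Lemma 4.1 to $f$, and then successively to the remainders. Adding the results, we get a block with
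$$
\Phi^{\rm red}\equiv f\pmod{I^N}.\tag{3}
$$
Write $\Phi=\log\phi$. Let $Y$ be the complement of the hyperplanes of the chain and of the factors of $\phi$.

The congruence (3) involves only finitely many terms of the logarithmic series and of $\sigma(x)$. It therefore amounts to finitely many identities in $R$, and these hold on a Zariski neighborhood $U$ of $S$. Shrink $U$ so that $U\times\{0\}\subset Y$, the $\sigma$-Hessian is invertible on $U\times\{0\}$, and $I^{N-2}\subset J\subset I$ on $U$.

Let $z\in Z\cap U$. By the holomorphic Morse lemma with parameters, there are coordinates $(x,w)$ near $(z,0)$ in which
$$
\Phi=f(x)+E(x)+\sum_j w_j^2 .
$$
By (3), the holomorphic germ $E$ lies in the ideal generated by $I^N$. The following standard argument, a form of Tougeron's theorem [13], removes it.

**Lemma 4.2.** *The germs of $f$ and $f+E$ at $z$ have the same Jacobian ideal and differ by a change of coordinates.*

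*Proof.* The partial derivatives of $E$ lie in $I^{N-1}\subset IJ$. So for $f_t=f+tE$ we have $\nabla f_t=(1+tM)\nabla f$, where the matrix $M$ has entries in $I$. Near $z$, the matrix $1+tM$ is invertible for all $t\in[0,1]$, which proves the first assertion.

Since $E\in IJ$, there are holomorphic vector fields $V_t$ with coefficients in $I$, depending analytically on $t$, such that $V_t f_t=-E$. Their flow $\Psi_t$ fixes $z$, and $f_t\circ\Psi_t$ does not depend on $t$. Hence $(f+E)\circ\Psi_1=f$. ∎

Thus $\log\phi$ has the required form at every point of $(Z\cap U)\times\{0\}$. Near such a point, the projection to $x$ maps the critical scheme of $\phi$ isomorphically onto that of $f$.

Let $C$ be the part of the critical scheme of $\phi$ in $Y$ that lies over $U$. The subset $(Z\cap U)\times\{0\}$ is closed in $C$, and we have just seen that it is open in the classical topology. It is therefore the support of a union $C_0$ of connected components of $C$. The projection from $C_0$ to the critical scheme of $f|_U$ is bijective and a local isomorphism, hence an isomorphism.

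Let $W$ be the part of $Y$ over $U$, with $C-C_0$ removed. Proposition 2.3, applied to $\phi$, $Y$ and $W$, completes the proof of Theorem 1.2. ∎

## 5. Asymptotics (Proof of Theorem 1.3)

Choose distinct non-constant polynomials $g_1,\dots,g_r\in\mathbb Q[x]$, different from the $x_i$, such that membership in $D$ of a point of $(0,1)^n$ depends only on the signs of the $g_i$. Let $S$ consist of one point with algebraically independent coordinates. By Lemma 2.1 and the rational convention, there is a chain which contains the $g_i$ and whose members are distinct rational functions. Write $t=(x,y)$ for its variables, and put
$$
\phi=\prod_{j=1}^l h_j,\qquad \psi=\prod_{j=1}^l\frac{\partial\tau_j}{\partial y_j}.
$$
By (1), both are of discriminantal type, with integer exponents and rational constant factors. The only $z_a$ are $0$ and $1$.

Let $\Omega\subset\mathbb R^m$ be the complement of all the hyperplanes $t_i=t_j$, $t_i=0$ and $t_i=1$. By Lemma 2.2, the map $(x,\tau)$ identifies $\Omega$ with an open subset of $\mathbb R^n\times\mathbb R^l$, and $|\psi|\,dt=dx\,d\tau$. Since the members of the chain are distinct, $(x,\theta)\in\Omega$ for all $x$ outside a hypersurface.

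Let $\Delta$ be the union of the chambers of $\Omega$ that meet $D\times\{\theta\}$. The signs of $x_i$, $1-x_i$ and $\hat g_i$ are constant on each chamber. Hence $x\in(0,1)^n$ on $\Delta$, and the slice $\tau=\theta$ of $\Delta$ is $D$ up to a set of measure zero. On $\Delta$, each $\tau_j$ stays in the component $K_j$ of $\mathbb R-\{0,1\}$ that contains $\theta_j$. Therefore
$$
\int_\Delta|\phi|^s|\psi|\,dt=\int_{K_1\times\dots\times K_l}V(\tau)\prod_j h_{\theta_j}(\tau_j)^s\,d\tau,\qquad V(\tau)=\operatorname{vol}\{x:(x,\tau)\in\Delta\}.
$$

We have $0\le V\le1$ and $V(\theta)=\operatorname{vol}(D)$. For almost every $x$ the point $(x,\theta)$ lies in an open chamber, so whether $(x,\tau)$ lies in $\Delta$ does not depend on $\tau$ near $\theta$. By dominated convergence, $V$ is continuous at $\theta$.

By the choice of the signs of $p$ and $q$ in Section 2, the function $h_{\theta_j}$ is positive on $K_j$. It has its unique maximum $1$ at $\theta_j$ and tends to zero at both ends. At an infinite end it is $O(|\tau|^{-1})$. So the integrals converge for $s>1$, and Laplace's method gives
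$$
\int_{K_j}h_{\theta_j}^{\,s}\,d\tau\sim\sqrt{\frac{2\pi}{b_js}},\qquad b_j=\frac{p_j+q_j}{\theta_j(1-\theta_j)}\in\mathbb Q_{>0},
$$
where $p_j,q_j$ are the exponents in $h_{\theta_j}$. The corresponding probability measures concentrate at $\theta_j$. Since $V$ is bounded and continuous at $\theta$, the theorem follows with $c=\prod_j\sqrt{2/b_j}$. ∎

**Example 5.1.** A transcendental constant already appears with one cross-ratio. Let $\tau=[t_3;t_1,1,0]$, so that $\tau=\frac12$ means $t_3=2t_1/(1+t_1)$. The slice $\tau=\frac12$ of the chamber $0<t_1<t_2<t_3<1$ is the region between the diagonal and a hyperbola, and its area is $\frac32-2\log2$. The argument above gives
$$
\int_{0<t_1<t_2<t_3<1}\left(\frac{4t_1(t_3-t_1)(1-t_3)}{t_3^2(1-t_1)^2}\right)^{s}\frac{t_1\,dt}{t_3^2(1-t_1)}\ \sim\ \Bigl(\frac34-\log2\Bigr)\sqrt{\frac\pi s}.
$$
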